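\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title{On the inverse congruence subgroup problem for branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\rst}{rist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\begin{abstract}
We study which profinite groups arise in the congruence subgroup problem for finitely generated branch groups.
Let $P$ be a just infinite profinite branch group whose rigid vertex stabilizers need boundedly many generators.
We prove that every finite subset of $P$ lies in a finitely generated branch group with profinite completion $P$ if and only if $P$ is not virtually pro-$p$.
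We also determine all branch kernels of finitely generated branch groups:
they are the countably based abelian profinite groups that are isomorphic to their own square.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a locally finite rooted tree in which all vertices of the $n$th layer $V_n$ have the same number of children, at least two.
Write $T_v$ for the subtree rooted at $v$.
For $G\leq\Aut(T)$, the \emph{rigid stabilizer} $\rst_G(v)$ consists of the elements of $G$ supported in $T_v$.
We put $\rst_G(n)=\prod_{v\in V_n}\rst_G(v)$ and write $\St_G(n)$ for the pointwise stabilizer of $V_n$.
The group $G$ is a \emph{branch group} if it is transitive on each layer and each $\rst_G(n)$ has finite index (see \cite{BGS}).
It is a \emph{profinite branch group} if it is also closed in $\Aut(T)$.
An infinite group is \emph{just infinite} if all its non-trivial normal subgroups have finite index; for profinite groups only closed subgroups are considered.

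A branch group $G$ has three natural completions, with surjections
$$\widehat G\longrightarrow\widetilde G\longrightarrow\overline G$$
between them.
They are the profinite completion, the \emph{branch completion} $\widetilde G=\varprojlim G/\rst_G(n)$, and the \emph{congruence completion} $\overline G=\varprojlim G/\St_G(n)$, which is the closure of $G$ in $\Aut(T)$.
The kernel of the first map is the \emph{branch kernel}, that of the second is the \emph{rigid kernel}, and that of their composite is the \emph{congruence kernel}.
When the last is trivial, $G$ has the \emph{congruence subgroup property}.

Bartholdi, Siegenthaler and Zalesskii \cite{BSZ} posed the problem of computing these kernels and gave a method for self-similar regular branch groups.
Garrido \cite{Garrido} showed that the completions and kernels are invariants of the abstract group $G$.
Examples with non-trivial kernels can be found in \cite{Pervova,BSZ,Skipper,GS}.
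Here we are concerned with the values that these invariants can take.

\medskip
\noindent\textbf{Question.}
Which profinite branch groups are completions of finitely generated branch groups?
Can the congruence completion force the congruence subgroup property to fail?
Which kernels occur?
\medskip

Earlier answers to the first question concern groups of a special shape.
Building on a construction of Neumann \cite{Neumann}, Segal \cite{Segal} showed that suitable iterated wreath products of finite simple groups are profinite completions of finitely generated branch groups.
That method uses finite perfect subgroups of the wreath product, and a general profinite branch group need not have any.
Our first theorem assumes no splitting, perfectness, self-similarity or bound on the valencies.
We write $d(K)$ for the least number of generators of $K$, in the topological sense if $K$ is profinite.

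\begin{mainthm}\label{completion}
Let $P\leq\Aut(T)$ be a just infinite profinite branch group such that $d(\rst_P(v))$ is bounded on some infinite set of layers.
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item every finite subset of $P$ lies in a finitely generated dense subgroup which is a just infinite branch group with the congruence subgroup property;
\item there is no prime $p$ for which $P$ is virtually pro-$p$.
\end{enumerate}
In particular, if \textup{(ii)} holds then $P$ is the profinite completion of a finitely generated just infinite branch group.
\end{mainthm}

So under these hypotheses a congruence kernel can always be removed by adding finitely many generators, without changing the closure.
For instance, the Hanoi towers group is not just infinite and has infinite congruence kernel \cite{BSZ}.
Nevertheless it is dense in a finitely generated just infinite branch group with the congruence subgroup property.

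The proof does not need $P$ to act faithfully, so it also applies to profinite completions.
Recall that a self-similar, level-transitive group $\Gamma$ on a regular tree is \emph{regular branch} if it has a normal subgroup $K$ of finite index containing the copy of $K$ at each vertex.

\begin{maincor}\label{genus}
Let $\Gamma$ be a finitely generated just infinite regular branch group whose closure is not virtually pro-$p$ for any $p$.
Then there are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated residually finite groups $G\geq\Gamma$ for which the inclusion induces an isomorphism $\widehat\Gamma\to\widehat G$.
\end{maincor}

Uncountable families of specially constructed branch groups with a common profinite completion were given by Nekrashevych \cite{Nek} and by Kionke and Schesler \cite{KS}.
In Corollary~\ref{genus} the group $\Gamma$ is given in advance.

Our second theorem answers the last question for the branch kernel, with no restriction on the group beyond finite generation.

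\begin{mainthm}\label{kernel}
For a profinite group $B$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $B$ is the branch kernel of a finitely generated branch group;
\item $B$ is the congruence kernel of a finitely generated just infinite branch group with trivial rigid kernel;
\item $B$ is abelian, countably based and isomorphic to $B\times B$.
\end{enumerate}
\end{mainthm}

These results do not settle the Question in full.
We do not know whether the bound on generators in Theorem~\ref{completion} is needed.
For virtually pro-$p$ groups we show that (i) fails, but we do not decide which of them are profinite completions.
Nor do we classify rigid kernels.

The idea behind Theorem~\ref{completion} is that a power of an automorphism with long cycles carries little information:
if it lies in the rigid stabilizer of a layer, it is determined by one component from each cycle.
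There is room to store such data, for infinitely many layers, in a single extra generator.
Doing so for two coprime exponents recovers the automorphism itself.
In Section~2 we find the required elements with long cycles.
Theorem~\ref{completion} and Corollary~\ref{genus} are proved in Section~3, using a theorem of Nikolov and Segal on commutators which depends on the classification of finite simple groups.
Section~4 contains the proof of Theorem~\ref{kernel} and can be read independently.

\section{Branch systems and long cycles}

\noindent\textbf{Notation.}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
We write $H'$ for the abstract derived subgroup of $H$, and a bar denotes closure.
For a set of primes $\pi$, a \emph{$\pi$-element} of a profinite group is one that topologically generates a pro-$\pi$ group.
\medskip

Let $P$ be a profinite group acting continuously on $T$ and transitively on each layer.
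The action need not be faithful.
A \emph{branch system} for $P$ is a family of closed subgroups $(K_v)_{v\in T}$ with the following properties:
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item $K_v^g=K_{vg}$ for $g\in P$, and $K_w\leq K_v$ for $w\in T_v$;
\item $K_v$ fixes all vertices outside $T_v$;
\item for each $n$, the subgroups $K_v$ with $v\in V_n$ generate their direct product $K_n$, and the $K_n$ form a base of open neighbourhoods of $1$.
\end{enumerate}
Note that $K_v$ and $K_w$ commute when $v$ and $w$ are incomparable, and that $K_n$ is normal in $P$ and fixes $V_n$.
The rigid vertex stabilizers of a profinite branch group form a branch system.

We shall need a fact about finite permutation groups.

\begin{lem}\label{half}
Let $A$ be a finite transitive permutation group and $1\neq S\leq A$.
Suppose that $S$ is a Sylow subgroup, or that $A$ is soluble and $S$ is a Hall subgroup.
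Then $S$ fixes at most half of the points.
\end{lem}

\begin{proof}
The statement for Sylow subgroups is a theorem of Praeger \cite{Praeger}.
Let $A$ be soluble and $S$ a Hall $\pi$-subgroup.
We may assume that $S$ lies in a point stabilizer $H_0$.
Choose an unrefinable chain $H_0<H_1<\dots<H_k=A$ and let $\nu_i$ be the number of Hall $\pi$-subgroups of $H_i$.
These are conjugate in $H_i$, so double counting shows that $S$ fixes a proportion $\nu_i/\nu_j$ of the cosets of $H_i$ in $H_j$, for $i<j$.
For $j=i+1$ the action is primitive and soluble, hence affine, and the fixed points of $S$ form an affine subspace.
Thus each $\nu_i/\nu_{i+1}$ is either $1$ or at most $1/2$.
Their product $\nu_0/\nu_k$ is not $1$, since $S\neq1$.
\end{proof}

\begin{prop}\label{cycles}
Let $P$ have a branch system, and suppose that its image in $\Aut(T)$ is not virtually pro-$p$ for any $p$.
Then there are disjoint sets of primes $\pi_1,\pi_2$ such that, for $i=1,2$,
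\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item each $K_n$ contains a $\pi_i$-element which has $o(|V_m|)$ cycles on $V_m$ as $m\to\infty$;
\item each $K_v$ contains a $\pi_i$-element which moves some vertex.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) follows by taking components of the elements in (i).
In proving (i) we may assume that $n$ is large.
We may also replace $P$ by its image in $\Aut(T)$, because a $\pi$-element of a quotient lifts to a $\pi$-element.

If $P$ has infinite Sylow subgroups for two primes $p_1,p_2$, put $\pi_i=\{p_i\}$.
Otherwise some open subgroup has order prime to $2$ or prime to $15$.
It is then prosoluble, by the odd order theorem \cite{FT} and the classification of minimal simple groups \cite{Thompson}.
In this case infinitely many primes divide the order of $P$, as $P$ is not virtually pro-$p$, and we divide them into two infinite sets $\pi_1,\pi_2$.

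Let $\pi=\pi_i$.
In both cases $K_n$ has a Hall $\pi$-subgroup $S$, and no $K_w$ is a pro-$\pi'$ group.
Let $m\geq n$ and $w\in V_m$.
Since $K_w$ is subnormal in $K_n$, the group $S_w=S\cap K_w$ is a Hall $\pi$-subgroup of $K_w$.
The stabilizer of $w$ normalizes $K_w$ and is transitive on $V_{m'}\cap T_w$ for $m'>m$.
So the groups induced by $K_w$ on its orbits in $V_{m'}\cap T_w$ are all isomorphic.
If $m'$ is large enough, depending only on $m$, they are not $\pi'$-groups.
By Lemma~\ref{half}, $S_w$ then moves at least half of the vertices of $V_{m'}\cap T_w$.

Choose $s\in S$ according to Haar measure and, independently, a uniformly random ray $(\xi_m)$ in $T$.
Let $\ell_m$ be the length of the cycle of $s$ through $\xi_m$.
Condition on $w=\xi_m$ and on the coset $K_ms$, which together determine $\ell_0,\dots,\ell_m$.
The conditional distribution of $s$ is unchanged if we replace $s$ by $ts$, with $t\in S_w$ random and independent.
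For $u\in T_w$ we have $u(ts)^{\ell_m}=uts^{\ell_m}$.
If $S_w$ moves $u$, this vertex equals $u$ with probability at most $1/2$.
Hence $\ell_{m'}\geq2\ell_m$ with conditional probability at least $1/4$.

Applying this to a sparse sequence of layers, we see that $\ell_m\to\infty$ almost surely.
Fix an $s$ for which this holds along almost every ray.
The number of cycles of $s$ on $V_m$, divided by $|V_m|$, is the average of $1/\ell_m$ over all rays, and so it tends to $0$.
\end{proof}

The other ingredient is the following consequence of \cite[Theorem 1.2]{NS}.
It is proved there for finite groups and passes to profinite groups by compactness.

\begin{thm}[Nikolov--Segal]\label{NS}
For each $r$ there is an integer $f=f(r)$ with the following property.
If a profinite group $K$ is topologically generated by a set $A$ of at most $r$ elements, then each element of $\overline{K'}$ is a product of $f$ commutators $[z,a]$ with $z\in K$ and $a\in A\cup A^{-1}$.
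\end{thm}

\section{Realizing completions}

Theorem~\ref{completion} and Corollary~\ref{genus} will be deduced from the next result.

\begin{thm}\label{main}
Let $P$ have a branch system $(K_v)$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $\overline{K_v'}$ is open in $K_v$ for all $v$;
\item $d(K_v)$ is bounded on some infinite set of layers;
\item the image of $P$ in $\Aut(T)$ is not virtually pro-$p$ for any $p$.
\end{enumerate}
Then each finite subset of $P$ lies in a finitely generated dense subgroup $G$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $G\cap K_n=\prod_{v\in V_n}(G\cap K_v)$ for infinitely many $n$;
\item each normal subgroup of $G$ which moves a vertex contains some $G\cap K_n$.
\end{enumerate}
In particular, the inclusion induces an isomorphism $\widehat G\to P$.
\end{thm}

The last sentence follows from (ii), since a subgroup of finite index in $G$ cannot act trivially on $T$.

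\subsection*{The construction}

Fix $r$ such that $d(K_v)\leq r$ on infinitely many layers, and call these layers \emph{good}.
Let $f=f(r)$ be as in Theorem~\ref{NS} and $\pi_1,\pi_2$ as in Proposition~\ref{cycles}.
We shall choose, for $k\geq0$,
\begin{itemize}[leftmargin=2em]
\item a vertex $v_k$ in a good layer $V_{n_k}$, with $v_{k+1}$ below $v_k$ and $K_{v_{k+1}}\leq\overline{K_{v_k}'}$;
\item a set $A_k$ of at most $r$ topological generators of $K_{v_k}$;
\item elements $b_k,e_k\in K_{v_k}$ and a finite set $Y_k\subseteq\overline{K_{v_k}'}$.
\end{itemize}
Once these and $A_{k+1}$ are known, we write each element of $A_{k+1}\cup Y_k$ as a product of $f$ commutators $[z,a]$ with $z\in K_{v_k}$ and $a\in A_k^{\pm1}$.
We let $Z_k\subseteq K_{v_k}$ consist of $b_k$, $e_k$ and all the elements $z$ used.
Thus
\begin{equation}\label{size}
|Z_k|\leq 2+f(r+|Y_k|).
\end{equation}

To start, take any $v_0$ in a good layer, any $A_0$, and $Y_0=\emptyset$.
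As $K_{n_0}$ is open, $P$ is finitely generated.
Fix a finitely generated dense subgroup $\Gamma$ containing $A_0$ and the given finite set, and write
$$\Lambda_k=\langle\Gamma,Z_0,\dots,Z_k\rangle.$$

Suppose that $v_k$, $A_k$, $Y_k$ and $Z_0,\dots,Z_{k-1}$ have been chosen.
By Proposition~\ref{cycles} there is a $\pi_1$-element $b_k\in K_{v_k}$ moving a vertex $w$, and a $\pi_2$-element $e_k\in K_w$ moving a vertex $u$.
For $i=1,2$, let $s_i\in K_{n_k}$ be a $\pi_i$-element with $\gamma_i(m)=o(|V_m|)$ cycles on $V_m$.

Although $Z_k$ is not yet known, \eqref{size} and Schreier's formula give a number $t$ such that $d(\Lambda_k\cap K_{n_k})\leq t$, whatever $Z_k$ turns out to be.
Choose a good layer $V_m$ below $u$ such that $K_m\leq\overline{K_{n_k}'}$ and
\begin{equation}\label{room}
6+f\bigl(r+t\gamma_1(m)+t\gamma_2(m)\bigr)\leq |V_m|/|V_{n_k}|.
\end{equation}
Put $n_{k+1}=m$, and choose $v_{k+1}\in V_m\cap T_u$ and $A_{k+1}$.
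We can now fix $Z_k$, and hence $\Lambda_k$.

It remains to define $Y_{k+1}$.
Let $D=\overline{K_m'}=\prod_{v\in V_m}\overline{K_v'}$, an open normal subgroup of $P$.
Let $\ell_i$ be the order of $s_i$ modulo $D$, so that $\ell_1$ and $\ell_2$ are coprime.
Let $g$ run over a set of at most $t$ generators of $\Lambda_k\cap K_{n_k}$.
Since $\langle A_k^\Gamma\rangle$ is dense in $K_{n_k}$, there are elements $h_{g,i}\in\langle A_k^\Gamma\rangle$ with $gh_{g,i}\equiv s_i$ modulo $D$.
The element $(gh_{g,i})^{\ell_i}$ lies in $D$ and commutes with $gh_{g,i}$.
Therefore its components along any one cycle of $s_i$ on $V_m$ are conjugate under powers of $gh_{g,i}$.
Pick one component from each cycle and conjugate it into $K_{v_{k+1}}$ by an element of $\Gamma$.
Let $Y_{k+1}$ be the set of elements obtained in this way, for all $g$ and $i$.
Then $|Y_{k+1}|\leq t\gamma_1(m)+t\gamma_2(m)$, and
\begin{equation}\label{power}
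(gh_{g,i})^{\ell_i}\text{ is a product of }\langle\Lambda_k,A_k\rangle\text{-conjugates of elements of }Y_{k+1}.
\end{equation}
This completes the induction.

We now store all the sets $Z_k$ in one element.
The four vertices
$$v_{k+1},\quad v_{k+1}e_k,\quad v_{k+1}b_k,\quad v_{k+1}e_kb_k$$
are distinct and lie below $v_k$.
By \eqref{size} and \eqref{room}, we can assign to the elements $z\in Z_{k+1}$ distinct vertices $v(z)\in V_{n_{k+1}}\cap T_{v_k}$ other than these four.
Choose a $\Gamma$-conjugate $z^*\in K_{v(z)}$ of each $z$, and put
$$c_k=\prod_{z\in Z_{k+1}}z^*\in\Lambda_{k+1}.$$
There are elements $x_k\in K_{v_k}$ such that
\begin{equation}\label{recursion}
x_k=c_k\,[[x_{k+1},e_k],b_k]\qquad\text{for all }k\geq0.
\end{equation}
Indeed, the first $j$ equations can be solved by starting from $x_j=1$, and $\prod_kK_{v_k}$ is compact.
We define
$$G=\langle\Gamma,Z_0,x_0\rangle.$$

For $x\in K_{v_{k+1}}$ we have
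\begin{equation}\label{four}
[[x,e_k],b_k]=x\,(x^{e_k})^{-1}(x^{b_k})^{-1}x^{e_kb_k},
\end{equation}
and the four factors commute with each other and with $c_k$.
By induction on $k$ it follows that
\begin{equation}\label{expand}
x_0=\lambda_k\prod_{g\in E_k}(x_k^{\,g})^{\varepsilon(g)}.
\end{equation}
Here $E_0=\{1\}$ and $E_{k+1}=\{1,e_k,b_k,e_kb_k\}E_k$, the vertices $v_kg$ with $g\in E_k$ are distinct, and the $\varepsilon(g)$ are signs with $\varepsilon(1)=1$.
The element $\lambda_k$ lies in $\Lambda_k$, and it is a product of elements of subgroups $K_v$ with $v$ incomparable with all the $v_kg$.
In particular, $x_0$ induces the same automorphism of $K_{v_k}$ as $x_k$ does.
By \eqref{recursion}, it also induces the same automorphism of $K_{v(z)}$ as $z^*$ does, for $z\in Z_{k+1}$.

\subsection*{The normal subgroups}

Put $M_k=\langle A_k^G\rangle\leq K_{n_k}$.
This group is normalized by $G$, although we do not yet know that it lies in $G$.
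It is generated by elements of the direct factors of $K_{n_k}$, so
\begin{equation}\label{split}
M_k=\prod_{v\in V_{n_k}}(M_k\cap K_v).
\end{equation}

\begin{lem}\label{normalize}
The group $M_k$ is normalized by $x_k$ and $Z_k$, and it contains $Y_k$.
Moreover $M_{k+1}\leq M_k\leq G$.
\end{lem}

\begin{proof}
The elements $x_0$ and $Z_0$ lie in $G$, so they normalize $M_0$.
Let $k\geq1$.
Suppose that $v\in V_{n_k}$ and that $y\in K_v$ induces the same automorphism of $K_v$ as $x_0$.
Then $y$ normalizes $M_k\cap K_v$ and centralizes the other factors in \eqref{split}, so it normalizes $M_k$.
This applies to $x_k$, and to $z^*$ for $z\in Z_k$.
As $\Gamma\leq G$, each $z\in Z_k$ normalizes $M_k$ too.

Hence $[z,a]\in M_k$ for $z\in Z_k$ and $a\in A_k^{\pm1}$, and therefore $A_{k+1}\cup Y_k\subseteq M_k$.
This gives $M_{k+1}\leq M_k$.
Finally $M_0\leq G$, since $A_0\subseteq\Gamma$.
\end{proof}

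\begin{lem}\label{constants}
We have $\Lambda_k\leq G$, $\;\Lambda_k\cap K_{n_k}\leq M_k$ and $M_{k+1}\leq M_k'$.
\end{lem}

\begin{proof}
Put $\Lambda_{-1}=\Gamma$ and assume inductively that $\Lambda_{k-1}\leq G$.
By Lemma~\ref{normalize}, $\Lambda_k$ normalizes $M_k$ and $Y_{k+1}\subseteq M_k$.
Let $g$ be one of the chosen generators of $\Lambda_k\cap K_{n_k}$.
Then $h_{g,i}\in M_k$, and $(gh_{g,i})^{\ell_i}\in M_k$ by \eqref{power}.
So the order of $g$ in $\Lambda_kM_k/M_k$ divides both $\ell_1$ and $\ell_2$, and $g\in M_k$.

Thus $\Lambda_k\cap K_{n_k}\leq M_k$.
In particular $Z_k\subseteq M_k$, so $\Lambda_k\leq G$.
The commutators $[z,a]$ above now lie in $M_k'$, and hence so do $A_{k+1}$ and $M_{k+1}$.
\end{proof}

We have still to deal with $x_0$.
The double commutator in \eqref{recursion} was chosen so that the same coprimality argument applies to it, with no further data to be stored.

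\begin{lem}\label{tail}
We have $G\cap K_{n_k}=M_k$.
\end{lem}

\begin{proof}
Write $x=x_{k+1}$, $b=b_k$ and $e=e_k$.
By \eqref{recursion} and \eqref{expand}, $x_0=\lambda_{k+1}\tau$, where
$$\tau=\prod_{g\in E_k}[[x^{\varepsilon(g)},e],b]^g.$$
Note that $\tau\in G$, since $\lambda_{k+1}\in G$.

Recall that $e\in K_w$, where $wb\neq w$ and $v_{k+1}$ lies below $w$.
So $e$ and $e^b$ commute and $ee^b$ is a $\pi_2$-element.
Comparison with \eqref{four} shows that
$$[[y,e],b]=[[y,b],ee^b]\qquad\text{for all }y\in K_{v_{k+1}}.$$
It follows that $\tau=[\xi_1,\beta_1]=[\xi_2,\beta_2]$, where
$$\xi_1=\prod[x^{\varepsilon(g)},e]^g,\quad \beta_1=\prod b^g,\quad
\xi_2=\prod[x^{\varepsilon(g)},b]^g,\quad \beta_2=\prod(ee^b)^g.$$
These products are over $g\in E_k$, and terms with different $g$ lie in different direct factors of $K_{n_k}$.

The element $\beta_i$ is a $\pi_i$-element lying in $\Lambda_k\cap K_{n_k}\leq M_k$, and $\xi_i$ normalizes $M_{k+1}$ by Lemma~\ref{normalize}.
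Let $m_i$ be the order of $\beta_i$ modulo $K_{n_{k+1}}$.
Lemma~\ref{constants} gives $\beta_i^{m_i}\in M_{k+1}$.
Since $\beta_i\tau^{-1}=\beta_i^{\xi_i}$, we obtain
$$(\beta_i\tau^{-1})^{m_i}=(\beta_i^{m_i})^{\xi_i}\in M_{k+1}\leq M_k.$$
So the order of $\tau$ in $G/M_k$ divides the coprime numbers $m_1$ and $m_2$, and $\tau\in M_k$.

Therefore $G=\Lambda_{k+1}M_k$, and this equals $\Lambda_kM_k$ because $Z_{k+1}\subseteq M_{k+1}$.
Hence $G\cap K_{n_k}=(\Lambda_k\cap K_{n_k})M_k=M_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Lemma~\ref{tail} and \eqref{split}.
For (ii) we use the usual double commutator argument, as in \cite[Theorem 4]{Grigorchuk}.
Suppose that $N\trianglelefteq G$ and that $g\in N$ moves a vertex.
For large $k$ it moves a vertex $v\in V_{n_k}$.
If $h,h'\in M_k\cap K_v$ then $h^g$ centralizes $K_v$, so $[h,h']=[[h^{-1},g],h']\in N$.
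As $G$ is transitive on $V_{n_k}$, we get
$N\geq M_k'\geq M_{k+1}=G\cap K_{n_{k+1}}$.
\end{proof}

\subsection*{The pro-$p$ case}

With only one prime the conclusion fails, whether or not $P$ is a branch group.

\begin{prop}\label{prop}
Let $P$ be an infinite finitely generated virtually pro-$p$ group.
Then some finite subset of $P$ lies in no finitely generated subgroup $G$ for which $\widehat G\to P$ is an isomorphism.
\end{prop}

\begin{proof}
Let $U$ be an open normal pro-$p$ subgroup and $\Gamma$ a finitely generated dense subgroup of $P$.
Suppose that $G\geq\Gamma$ is finitely generated and that $\widehat G\to P$ is an isomorphism.
Then $H=G\cap U$ is finitely generated, say by $h_1,\dots,h_t$, and all its subgroups of finite index are open in the topology induced from $U$.
Since $\Gamma\cap U$ is dense in $H$, we have $H=(\Gamma\cap U)H'H^p$.
So there are equations
$$h_i=d_i\,w_i(h_1,\dots,h_t)\qquad(1\leq i\leq t),$$
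where $d_i\in\Gamma\cap U$ and $w_i$ is a word whose exponent sums are divisible by $p$.

Such a system has at most one solution in $U$.
Indeed, if two solutions agree modulo a term of the lower $p$-central series of $U$, then the corresponding values of each $w_i$ agree modulo the next term, and so the solutions do too.
There are countably many systems, so countably many groups $H$ arise.
As $U$ is uncountable, some $g\in U$ lies in none of them.
The generators of $\Gamma$ together with $g$ form the required set.
\end{proof}

\subsection*{Consequences}

\begin{proof}[Proof of Theorem~\ref{completion}]
The group $P$ is finitely generated, since some $\rst_P(n)$ is.
A dense subgroup with the congruence subgroup property has profinite completion $P$, so (i) implies (ii) by Proposition~\ref{prop}.

Assume (ii) and put $K_v=\rst_P(v)$.
This group is not abelian: if $g\in K_v$ moves $w$, then $g$ does not centralize $K_w\neq1$.
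So $\overline{K_n'}$ is a non-trivial closed normal subgroup of $P$, and it is therefore open.
Thus Theorem~\ref{main} applies.
The resulting group $G$ is a branch group by part (i) of that theorem.
By part (ii), each non-trivial normal subgroup of $G$ contains some $G\cap K_n$, and hence some $\St_G(m)$.
\end{proof}

Let us check the example in the introduction.
The closure $P$ of the Hanoi towers group consists of the automorphisms of the ternary tree in which the sign of the permutation at each vertex is the product of the signs at its children \cite{GNS}.
It is not virtually pro-$p$.
The rigid stabilizer of each vertex other than the root is a copy of the subgroup $K$ of index $2$ defined by having sign $+1$ at the root.
We have $K/(K\times K\times K)\cong\Alt(4)$, and the $3$-cycle at each child is inverted by an element of the four-group in this quotient.
It follows that $K/\overline{K'}$ has order $3$, so Theorem~\ref{main} applies to $P$.

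\begin{proof}[Proof of Corollary~\ref{genus}]
Let $\Gamma$ be regular branch over $K$.
Since $\Gamma$ is just infinite and not virtually soluble, $K'$ and $K''$ have finite index.
Let $K_v$ be the closure in $P=\widehat\Gamma$ of the copy of $K'$ at $v$.
The product of these copies over $V_n$ is normal of finite index in $\Gamma$, so its closure is its profinite completion $\prod_{v\in V_n}K_v$.
Every normal subgroup of finite index in $\Gamma$ contains such a product, by the double commutator argument.
Thus $(K_v)$ is a branch system with all $K_v\cong\widehat{K'}$, and it satisfies the hypotheses of Theorem~\ref{main}.

So each element of $P$ lies in a finitely generated group $G\geq\Gamma$ for which $\widehat G\to P$ is an isomorphism.
As $P$ has cardinality $2^{\aleph_0}$, there are $2^{\aleph_0}$ such subgroups.
Fix one of them, $G_0$.
An isomorphism $G\to G_0$ extends to an automorphism $\alpha$ of $P$ with $G=\alpha^{-1}(G_0)$, and $\alpha$ is determined by its restriction $\Gamma\to G_0$.
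There are countably many such restrictions, so each isomorphism class contains only countably many of our subgroups.
\end{proof}

\section{Realizing branch kernels}

\noindent\textbf{Notation.}
The letters used in Section~3 are now free for other purposes.
We write $A^*$ for the Pontryagin dual of an abelian profinite group $A$, and $A^\omega$ for the product of countably many copies of $A$.
The \emph{section} of a tree automorphism $g$ at $v$ is the map $T_v\to T_{vg}$ induced by $g$.
We use repeatedly that each non-trivial normal subgroup of a branch group $G$ contains $\rst_G(n)'$ for some $n$ \cite[Theorem 4]{Grigorchuk}.

\subsection*{The restrictions}

\begin{lem}\label{ulm}
Let $B$ be a countably based abelian profinite group which is a $k$th direct power for arbitrarily large $k$.
Then $B\cong B^\omega$.
\end{lem}

\begin{proof}
The group $B^*$ is a countable torsion group.
It is therefore determined by the ranks of the divisible parts, and the Ulm invariants of the reduced parts, of its primary components (see \cite{Kaplansky}).
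These invariants are additive over direct sums.
By hypothesis each of them is $0$ or $\aleph_0$, so $B^*$ has the same invariants as the direct sum of countably many copies of itself.
\end{proof}

\begin{prop}\label{necessary}
The branch kernel $B$ of a finitely generated branch group $G$ is abelian, countably based and isomorphic to $B\times B$.
\end{prop}

\begin{proof}
The group $B$ is the intersection of the closures of the $\rst_G(m)$ in $\widehat G$.
It is countably based because $\widehat G$ is.
It is abelian because each open normal subgroup of $\widehat G$ contains some $\rst_G(m)'$.
The closure of $\rst_G(n)$ is its profinite completion $\prod_{v\in V_n}\widehat{\rst_G(v)}$.
For $m\geq n$ the closure of $\rst_G(m)$ is the product of its intersections with these factors, and so the same is true of $B$.
The factors of $B$ are conjugate, so $B$ is a $|V_n|$th power for every $n$.
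Now apply Lemma~\ref{ulm}.
\end{proof}

In Theorem~\ref{kernel}, it is clear that (ii) implies (i), and we have just seen that (i) implies (iii).
If (iii) holds then $B\cong B^\omega$ by Lemma~\ref{ulm}.
So it suffices to prove the following.

\begin{thm}\label{sufficient}
Let $A$ be a countably based abelian profinite group.
There is a finitely generated just infinite branch group $G$, with $\St_G(n)=\rst_G(n)$ for all $n$, whose congruence kernel is isomorphic to $A^\omega$.
\end{thm}

The construction combines perfect groups of directed automorphisms, as in \cite{Neumann,Segal}, with a locally finite group acting on all letters at once.

\subsection*{The construction}

Write $A=\varprojlim A_n$, where the $A_n$ are finite, $A_0=0$ and the maps $A_{n+1}\to A_n$ are onto.
For $n\geq0$, choose a finite group $S_n\neq1$ which is generated by copies of $\Sigma=\Alt(5)$ and has $A_{n+1}$ as a central subgroup.
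For example, let $k\geq5$ be a multiple of $|A_{n+1}|$, let $W\leq A_{n+1}^k$ consist of the vectors with sum zero, and take $S_n=W\rtimes\Alt(k)$.
The constant vectors are central, and $S_n$ is the normal closure of $\Alt(5)$ because $[W,\Alt(k)]=W$.

Let $E=\bigoplus_{n\geq0}S_n$.
Embed $A_n$ in the centre of $S_0\times\dots\times S_{n-1}$ by its maps onto $A_1,\dots,A_n$, and put
$$E_n=A_n\times\bigoplus_{j\geq n}S_j.$$
Then $E=E_0\geq E_1\geq\cdots$ are normal subgroups of finite index.
Their intersection is trivial, since an element of $A_n$ is determined by its coordinate in $S_{n-1}$.
The projection $\theta_n\colon E_n\to A_n$ is invariant under conjugation by $E$, and it restricts to the given map $A_{n+1}\to A_n$.

Put $I_n=E/E_{n+1}$ and $t_n=3|I_n|+2|S_n|$.
Choose primes $q_n$ with
$$q_n>|A_{n+1}|\quad\text{and}\quad q_n\geq2t_{n+1}+3.$$
Let $\Omega_n$ be the set of functions $I_n\to\{1,\dots,q_n\}$, and denote the constant functions by $1,\dots,q_n$.
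The group $U_n=\Alt(q_n)^{I_n}$ acts transitively on $\Omega_n$, and $E$ acts by permuting coordinates.
Together they give a faithful action of $U_n\rtimes E/E_{n+1}$.

Let $T^{(n)}$ be the tree of finite words $\omega_n\omega_{n+1}\cdots$ with $\omega_j\in\Omega_j$.
Let $U_n$ act on the first letter, and let $E$ act on all letters simultaneously.
Both actions are faithful, and we regard $U_n$ and $E$ as subgroups of $\Aut(T^{(n)})$.
For $\omega\in\Omega_n$ and $g\in\Aut(T^{(n+1)})$, write $g_\omega$ for the copy of $g$ supported below $\omega$.

For a prime $q\geq7$, the group $\Alt(q)$ is generated by three copies of $\Sigma$.
Take one acting on the last five points, and two acting diagonally on consecutive blocks of five points, starting from $1$ and from $2$ respectively.
The group they generate is transitive of prime degree and contains a $3$-cycle, so it is $\Alt(q)$.

Hence we can list homomorphisms $\iota_{n,1},\dots,\iota_{n,t_n}\colon\Sigma\to\Aut(T^{(n)})$, with repetitions allowed, whose images are:
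\begin{itemize}[leftmargin=2em]
\item subgroups generating $U_n$, including a subgroup $\Sigma_n$ which lies in one direct factor of $U_n$ and moves the letter $1$;
\item subgroups generating $S_n$;
\item the conjugates $\Sigma_n^{a_1}$, for $a\in A_{n+1}$.
\end{itemize}
Define $\delta_n\colon\Sigma\to\Aut(T^{(n)})$ recursively by
$$\delta_n(\sigma)=\delta_{n+1}(\sigma)_1\prod_{i=1}^{t_{n+1}}\iota_{n+1,i}(\sigma)_{i+1}.$$
Let $H_n$ be generated by the images of $\delta_n$ and the $\iota_{n,i}$.
It is finitely generated and perfect.
Finally, put
$$G_n=\langle H_n^E,A_n\rangle,\qquad G=G_0,\qquad T=T^{(0)}.$$

\begin{lem}\label{layers}
The group $G$ is a finitely generated branch group, and $\St_G(n)=\rst_G(n)=G_n^{V_n}$ for all $n$.
\end{lem}

\begin{proof}
Let $J=\{1,\dots,t_{n+1}+1\}\subseteq\Omega_n$ and $i\in J$.
Since $q_n\geq2t_{n+1}+3$, some $u\in U_n$ fixes $i$ and has $Ju\cap J=\{i\}$.
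For $\sigma,\sigma'\in\Sigma$, the commutator $[\delta_n(\sigma),\delta_n(\sigma')^u]$ is then the factor of $\delta_n([\sigma,\sigma'])$ at $i$.
As $\Sigma$ is perfect and $U_n$ is transitive, it follows that $H_n\geq H_{n+1}^{\Omega_n}$.
For $j>n$, the group $S_j$ acts on $T^{(n)}$ as the diagonal of its copies below the letters of $\Omega_n$.
By induction on $j-n$, we get $S_j\leq H_n$ for all $j\geq n$.
Thus $E_n\leq G_n$.
Also $E\leq H_0$, so $G=H_0$ is finitely generated.

Next we show that $G_n\geq G_{n+1}^{\Omega_n}$.
The group $G_n$ is normalized by $E$, so we need only check that $a_\omega\in G_n$ for $a\in A_{n+1}$ and $\omega\in\Omega_n$.
If $u\in\Sigma_n$ moves $1$, then
$$a_1^{-1}a_{1u}=(u^{a_1})^{-1}u\in H_n.$$
The functions $1$ and $1u$ differ in exactly one coordinate, and $U_nE$ is transitive on such pairs.
As $a$ is central in $E$, conjugating and multiplying gives $a_\omega^{-1}a_{\omega'}\in G_n$ for all $\omega,\omega'$.
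Moreover $\prod_\omega a_\omega=a\in E_n\leq G_n$.
Hence $a_\omega^{|\Omega_n|}\in G_n$, and so $a_\omega\in G_n$ because $|\Omega_n|$ is prime to $|A_{n+1}|$.

It follows that $G_n=G_{n+1}^{\Omega_n}U_nE_n$, since the right-hand side is a subgroup of $G_n$ which is normalized by $E$ and contains $H_n$ and $A_n$.
The elements of $U_nE_n$ fixing $\Omega_n$ pointwise are those of $E_{n+1}$, and they lie in $G_{n+1}^{\Omega_n}$.
So $\St_{G_n}(1)=G_{n+1}^{\Omega_n}$.
As each $U_n$ is transitive, the lemma follows by induction.
\end{proof}

\subsection*{The abelian quotients}

\begin{lem}\label{abelianization}
The inclusion $A_n\leq G_n$ induces an isomorphism $A_n\to G_n/G_n'$.
For $a\in A_{n+1}$ and $\omega\in\Omega_n$, the class of $a_\omega$ corresponds to $|\Omega_n|^{-1}\theta_n(a)$.
\end{lem}

\begin{proof}
The map is onto because $H_n$ is perfect.
We construct its inverse by integrating over the boundary $X$ of $T^{(n)}$.
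All $|\Omega_j|$ with $j\geq n$ are prime to $|A_n|$.
So a locally constant function with values in $A_n$ has an integral over each cylinder, with respect to the uniform probability measure on $X$.

We identify functions which agree outside a finite set.
Call a function \emph{balanced at} $\xi\in X$ if it is locally constant away from $\xi$ and has integral zero over each maximal cylinder not containing $\xi$.
Let $\mathcal F$ be the additive group generated by the locally constant and the balanced functions.
We claim that the integral over $X$ extends to a homomorphism $\mathcal F\to A_n$ vanishing on balanced functions.

To see this, suppose that a locally constant function $\varphi$ equals $\sum\varphi_i$, where the $\varphi_i$ are balanced at distinct points $\xi_i$.
Then $\varphi_i=\varphi-\sum_{j\neq i}\varphi_j$ is constant on a punctured neighbourhood of $\xi_i$.
The constant is zero, as $\varphi_i$ is balanced and the measures of cylinders are invertible on $A_n$.
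So each $\varphi_i$ is locally constant with integral zero, and $\int\varphi=0$.
This proves the claim.
The group $\mathcal F$ and the extended integral are invariant under tree automorphisms.

If a section of $g\in G_n$ along a ray $\xi$ is an element of $E$, then all later sections along $\xi$ are the same element, which we call $c_g(\xi)$.
We have $c_{gh}(\xi)=c_g(\xi)c_h(\xi g)$ wherever the right-hand side is defined.
For $g\in A_n$ and for $g=\iota_{n,i}(\sigma)$, the function $c_g$ is defined everywhere, is locally constant and takes values in $E_n$.
For $g=\delta_n(\sigma)$ the same is true away from the ray $111\cdots$.
In this case $\theta_n\circ c_g$ is balanced at that ray.
Indeed, $\delta_n(\Sigma)$ preserves each maximal cylinder avoiding the ray, so the integral over such a cylinder defines a homomorphism from the perfect group $\Sigma$ to $A_n$.
These properties are preserved under conjugation by $E$.

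It follows that $\theta_n\circ c_g\in\mathcal F$ for all $g\in G_n$, and that $g\mapsto\int\theta_n\circ c_g$ is a homomorphism $G_n\to A_n$.
It is the identity on $A_n$, and it sends $a_\omega$ to $|\Omega_n|^{-1}\theta_n(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sufficient}]
By Lemmas~\ref{layers} and~\ref{abelianization}, each $\rst_G(n)'$ has finite index in $G$.
So $G$ is just infinite and $\widehat G=\varprojlim G/\rst_G(n)'$.
As $\St_G(n)=\rst_G(n)$, the congruence kernel is
$$B=\varprojlim\rst_G(n)/\rst_G(n)'=\varprojlim A_n^{V_n}.$$
Each transition map applies $A_{n+1}\to A_n$ and then averages over the children of each vertex.

Dually, $B^*$ is the direct limit of the groups of functions $V_n\to A_n^*$.
Each map pulls a function back to $V_{n+1}$, includes $A_n^*$ in $A_{n+1}^*$ and multiplies by $|\Omega_n|^{-1}$.
If the $p$-primary component is non-trivial, then these scalars are $p$-adic units for all large $n$, so they can be removed from that component by rescaling the terms.
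Therefore $B^*$ is isomorphic to the group of locally constant functions from the boundary of $T$ to $A^*$.
This is a direct sum of countably many copies of $A^*$, and so $B\cong A^\omega$.
\end{proof}

\end{document}
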